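# A short proof of uniform stability for the inverse Sturm–Liouville problem in the Sobolev scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savchuk and Shkalikov proved uniform two-sided Lipschitz estimates between the primitive $\sigma\in W_2^\theta$ of a Sturm–Liouville potential and its spectral data, for $\theta>0$. The data are either two spectra, or the Dirichlet spectrum with its norming constants. We give a short, self-contained proof for both problems and all $\theta\ge0$, including existence and uniqueness. The idea is to expand the coefficient of an associated Krein system in an orthogonal basis of solutions of that same system.

## 1. Introduction

### The theorem

Let $H^\theta=W_2^\theta(0,\pi)$, with norm $\|\cdot\|_\theta$. For real $\sigma\in L^2(0,\pi)$ put
$$y^{[1]}=y'-\sigma y,\qquad Ly=-(y^{[1]})'-\sigma y'.$$
Thus $Ly=-y''+\sigma'y$. Let $\lambda_1<\lambda_2<\dots$ be the eigenvalues for $y(0)=y(\pi)=0$, and $\mu_1<\mu_2<\dots$ those for $y(0)=y^{[1]}(\pi)=0$. Let $\alpha_k=\int_0^\pi y_k^2$, where $y_k$ is the Dirichlet eigenfunction with $y_k^{[1]}(0)=\sqrt{\lambda_k}$.

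As in [SS], we assume that the spectra in question are positive. Adding $c(x-\pi)$ to $\sigma$ shifts both spectra by $c$, and one $c$ suffices for any bounded set of $\sigma$.

Write $\hat g_k=\int_0^\pi ge^{ikx}dx$. All congruences are modulo 2. For $p\in\{0,1\}$ let
$$A_p^\theta=\{(\hat g_k)_{k\in\mathbb Z,\ k\equiv p}:\ g\in H^\theta\},$$
with the norm of $g$. Then $A^\theta=A_0^\theta\oplus A_1^\theta$ is an interpolation scale of sequence spaces on $\mathbb Z$, and $A^0=\ell^2$. A sequence is *symmetric* if $b_{-k}=b_k$ and *antisymmetric* if $b_{-k}=-b_k$. Let $r,R,\eta>0$ and $0<h\le1$.

**Problem B (two spectra).** The datum $F_B(\sigma)$ is the antisymmetric sequence with entry $\sqrt{\mu_k}-k+\frac12$ at index $2k-1$ and entry $\sqrt{\lambda_k}-k$ at index $2k$, for $k\ge1$.

- $Y_B^\theta$ is the space of real antisymmetric elements of $A^\theta$.
- $\Omega_B^\theta(r,h)$ consists of its elements of norm at most $r$ for which the numbers $0,\sqrt{\mu_1},\sqrt{\lambda_1},\sqrt{\mu_2},\dots$, read off from the entries, increase by at least $h$ at each step.
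- $\Sigma_B^\theta(R,\eta)$ is the set of real $\sigma$ with $\|\sigma\|_\theta\le R$ and $\mu_1\ge\eta$.

**Problem D (spectrum and norming constants).** Here $\sigma$ is taken modulo constants, with the quotient norm. The datum $F_D(\sigma)$ is a pair of sequences on $2\mathbb Z$, the first antisymmetric and the second symmetric. Its entry is $(\sqrt{\lambda_k}-k,\ \alpha_k-\frac\pi2)$ at index $2k>0$, and $(0,0)$ at index $0$.

- $Y_D^\theta$ is the space of real pairs in $A_0^\theta\times A_0^\theta$ that have these symmetries and vanish at index $0$.
- $\Omega_D^\theta(r,h)$ consists of its elements of norm at most $r$ for which $0,\sqrt{\lambda_1},\sqrt{\lambda_2},\dots$ increase by at least $h$ at each step and all $\alpha_k\ge h$.
- $\Sigma_D^\theta(R,\eta)$ is the set of real $\sigma$ with $\|\sigma\|_\theta\le R$ and $\lambda_1\ge\eta$.

**Theorem.** *Fix $\theta\ge0$ and either problem.*

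*(a) For all $R,\eta$ there are $r,h,C$ such that $F$ maps $\Sigma^\theta(R,\eta)$ into $\Omega^\theta(r,h)$, and on $\Sigma^\theta(R,\eta)$*
$$\|F(\sigma)-F(\tilde\sigma)\|_\theta\le C\|\sigma-\tilde\sigma\|_\theta .$$

*(b) For all $r,h$ there are $R,C$ such that each $\mathbf y\in\Omega^\theta(r,h)$ equals $F(\sigma)$ for exactly one real $\sigma\in L^2$. This $\sigma$ lies in $\Sigma^\theta(R,h^2)$, and on $\Omega^\theta(r,h)$*
$$\|\sigma-\tilde\sigma\|_\theta\le C\|\mathbf y-\tilde{\mathbf y}\|_\theta .$$

*Consequently $\|\sigma-\tilde\sigma\|_\theta\asymp\|F(\sigma)-F(\tilde\sigma)\|_\theta$ uniformly on each of these sets.*

For $\theta>0$ this gives the main results, Theorems 2.12 and 3.8, of Savchuk and Shkalikov [SS].

One point about the data spaces needs care. They are described in [SS] in two ways: as the image of $H^\theta$ under $F'(0)$, which is our $Y^\theta$, and as explicit finite-dimensional extensions $l^\theta$ of weighted $\ell^2$ spaces. Section 8 shows that the two descriptions agree except at certain half-integers. At those values (b) still holds with $l^\theta$, but (a) is false with $l^\theta$, so the theorem has to be read with $Y^\theta$.

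### Previous proofs

- Savchuk and Shkalikov [SS, SS2] treat all $\theta>0$. They rely on a theorem from their earlier papers that $F-F'(0)$ is smoothing. They combine it with basis properties of products of solutions, a separate solvability theory, and compactness.
- Hryniv [H] treats both problems for $0\le\theta\le1$, and so obtained the endpoint $\theta=0$. He uses transformation operators, the Gelfand–Levitan–Marchenko equation, uniform Riesz bounds for nonharmonic sines, nonlinear interpolation, and the previously known characterization of the data.
- Bondarenko [B] treats the analogue of Problem D for $\theta=1$ and Robin conditions, including non-self-adjoint cases, by the method of spectral mappings.

### What is new

The contribution is the proof, which uses none of the machinery just listed and no earlier result on inverse problems or eigenvalue asymptotics. We write $\sigma=v-\int_x^\pi v^2$ and proceed in three steps.

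1. The coefficients of $v$ in a suitable *orthogonal* basis are explicit functions of the data. Parseval's identity therefore bounds $\|v\|_0$.
2. At the point $x$, the basis functions depend only on the eigenvalues and on $v|_{(0,x)}$. Gronwall's inequality therefore gives stability in $L^2$.
3. If $v\in H^n$, one integration by parts shows that the expansion respects the $H^{n+1}$ norm. Induction on $n$ then gives every $\theta$.

Several ingredients are classical. The system in Section 3 and its Christoffel–Darboux formula are due to Krein; see [D]. The orthogonal bases and the conjugation in Section 6 come from de Branges' theory [dB]. The substitution for $\sigma$ is the Miura map; see [KPST]. Product formulas for norming constants appear in [LG]. Expressing a potential through its own solutions is an idea of Deift and Trubowitz [DT].

### Conventions

The letter $n$ denotes a nonnegative integer. We abbreviate "bounded and Lipschitz" to *BL*. A map between real Banach spaces is *regular* if it is $C^1$ and its derivative is bounded on bounded sets. Regular maps are BL on bounded sets, and their compositions are regular.

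A map between complex Banach spaces is *entire* if it is holomorphic and bounded on bounded sets. By Cauchy's estimates it is then regular, and its derivatives are entire. A map into $A^\theta$ is entire if it is bounded on bounded sets and its coordinates are holomorphic. This is the usual equivalence of weak and strong holomorphy [PT, Appendix A].

The *method of continuity* is the following standard fact. If a norm-continuous path of operators is uniformly bounded below and one of them is invertible, then all are invertible.

## 2. Sequence spaces

Put $B^\theta=A^\theta\oplus\operatorname{span}\{1,(-1)^k\}$, again with norm $\|\cdot\|_\theta$. The spaces $A^\theta$ and $B^\theta$ are invariant under conjugation and under $k\mapsto-k$. Operations on sequences are termwise. The next lemma also holds on each parity class separately.

**Lemma 1.**

*(a) A sequence $b\in\ell^2$ lies in $A^{\theta+1}$ if and only if $kb\in B^\theta$. Moreover $\|b\|_{\theta+1}\asymp\|b\|_0+\|kb\|_\theta$.*

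*(b) Multiplication $B^n\times A^\theta\to A^\theta$ is bounded for $0\le\theta\le n+1$. In particular $B^\theta$ is a Banach algebra and $A^\theta$ is an ideal in it.*

*(c) For $\delta>0$, the map $b\mapsto1/b$ is BL into $B^\theta$ on bounded subsets of $\{b\in B^\theta:\inf|b_k|\ge\delta\}$.*

*Proof.* (a) One direction follows from $ik\hat g_k=(-1)^kg(\pi)-g(0)-\widehat{g'}_k$. Conversely, suppose $ik\hat g_k=c-\hat f_k$ on a parity class. Pairing with the Fourier series of a test function on $(0,\pi)$ gives $g'=f$.

(b) The space $A^0=\ell^2$ is an algebra. If $A^n$ is an algebra, then (a) and $k(bc)=b(kc)$ show that $B^n$ multiplies $A^{n+1}$. In particular $A^{n+1}$ is an algebra. Now interpolate between $\theta=0$ and $\theta=n+1$.

(c) Write $b=c+d$ with $c$ of period 2 and $d\in A^\theta$. Then $|c_k|\ge\delta$ and $1/b=c^{-1}(1-d\cdot b^{-1})$. This bounds $1/b$ in $B^0$. By (b), it also turns a bound in $B^n$ into a bound in $B^{\min(\theta,n+1)}$. Finally, $1/b-1/\tilde b=(\tilde b-b)/(b\tilde b)$. ∎

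## 3. The Krein system

For complex $v\in L^2(0,\pi)$ and $\rho\in\mathbb C$, define $P(x,\rho)$ and $Q(x,\rho)$ by
$$P'=2i\rho P-vQ,\qquad Q'=-vP,\qquad P(0)=Q(0)=1. \tag{1}$$
By Picard iteration they are holomorphic in $(v,\rho)$ and of exponential type in $\rho$. Uniqueness for (1) gives $P(x,\rho)=e^{2i\rho x}Q(x,-\rho)$. Define
$$\mathcal Fg(\rho)=\int_0^\pi g(x)P(x,\rho)\,dx .$$
Then
$$Q(\pi,\rho)=1-\mathcal Fv(\rho),\qquad P(\pi,\rho)=e^{2\pi i\rho}\bigl(1-\mathcal Fv(-\rho)\bigr). \tag{2}$$
For $g\in H^1$ put $J(x)=\int_x^\pi vg$. Multiplying $2i\rho P=P'+vQ$ by $g$ and integrating by parts gives
$$2i\rho\,\mathcal Fg(\rho)=g(\pi)P(\pi,\rho)-g(0)+J(0)-\mathcal F(g'+vJ)(\rho). \tag{3}$$

For a bounded complex sequence $z$, put $\tau_k=k/2+z_k$ and
$$\Phi(v,z,g)=(\mathcal Fg(\tau_k))_{k\in\mathbb Z}.$$

**Lemma 2.**

*(a) The map $\Phi:L^2\times\ell^\infty\times L^2\to\ell^2$ is entire.*

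*(b) For $(v,z)$ and $(\tilde v,\tilde z)$ in a bounded subset of $L^2\times\ell^2$, and all $x\in[0,\pi]$,*
$$\bigl\|\bigl(P(x,\tau_k)-\tilde P(x,\tilde\tau_k)\bigr)_k\bigr\|_{\ell^2}\le C\bigl(\|v-\tilde v\|_{L^2(0,x)}+\|z-\tilde z\|_{\ell^2}\bigr).$$

*(c) The map $\Phi:H^n\times B^n\times H^\theta\to A^\theta$ is entire for $0\le\theta\le n+1$.*

*Proof.* All coordinates are holomorphic, so in (a) and (c) we only need bounds on bounded sets.

(a) Expand $e^{\pm2iz_kt}$ in its Taylor series and apply Bessel's inequality to each term. This gives
$$\Bigl\|\Bigl(\int_0^xg(t)e^{\pm2i\tau_kt}dt\Bigr)_k\Bigr\|_{\ell^2}\le\sqrt{2\pi}\,e^{2\pi\|z\|_\infty}\|g\|_0 .$$
Let $N(x)$ be the $\ell^2$ norm of the numbers $Q(x,\pm\tau_k)-1$, over both signs and $|k|\le K$. From
$$Q(x,\rho)=1-\int_0^xv(t)e^{2i\rho t}Q(t,-\rho)\,dt$$
we get $N(x)\le C+C\int_0^x|v|N$. By Gronwall's inequality, $N\le C$ independently of $K$. Hence $(P(x,\tau_k)-e^{2i\tau_kx})_k$ is bounded in $\ell^2$, uniformly in $x$. Together with the first estimate, this proves (a).

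(b) By the last bound, the maps $(v,z)\mapsto(P(x,\tau_k)-e^{ikx})_k$ are entire from $L^2\times\ell^2$ to $\ell^2$, with bounds independent of $x$. They are therefore Lipschitz on bounded sets, uniformly in $x$. They do not change when $v$ is replaced by $v1_{(0,x)}$.

(c) Suppose the bound holds for $\theta=n$, as it does for $n=0$. Let $g\in H^{n+1}$, so that $g'+vJ\in H^n$. Put $\rho=\tau_k$ in (3), and use (2) and Lemma 1(b). It follows that $k\Phi(v,z,g)$ is bounded in $B^n$. Lemma 1(a) gives the bound for $\theta=n+1$, which also continues the induction. Since $\Phi$ is linear in $g$, interpolation gives the remaining $\theta$. ∎

## 4. The direct problem

From now on $v$ is real. For real $\rho$ we have $P=e^{i\rho x}w$ and $Q=e^{i\rho x}\bar w$, where
$$w'=i\rho w-v\bar w,\qquad w(0)=1 .$$
Note that $w(x,-\rho)=\overline{w(x,\rho)}$. Write $w=|w|e^{i\varphi}$ with $\varphi(0,\rho)=0$. Then
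$$(\log|w|)'=-v\cos2\varphi,\qquad \varphi'=\rho+v\sin2\varphi .$$
Under a variation of $(v,\rho)$ we get $(|w|^2\delta\varphi)'=|w|^2(\delta\rho+\delta v\sin2\varphi)$, so
$$|w(\pi)|^2\,\delta\varphi(\pi)=\delta\rho\int_0^\pi|w|^2+\int_0^\pi\delta v\,\operatorname{Im}w^2. \tag{4}$$
In particular $|w|\asymp1$ and $\partial_\rho\varphi(\pi,\rho)\asymp1$, with constants depending only on a bound for $\|v\|_0$.

For $k\in\mathbb Z$ define $\rho_k$ by $\varphi(\pi,\rho_k)=k\pi/2$. Put $w_k=w(\cdot,\rho_k)$, $P_k=P(\cdot,\rho_k)$ and
$$s_k=\rho_k-\frac k2,\qquad a_k=\int_0^\pi|w_k|^2,\qquad \kappa_k=\log|w_k(\pi)|,\qquad\beta_k=e^{\kappa_k+i\pi s_k}.$$
Then $s$ is antisymmetric, $a$ is symmetric, and
$$Q(\pi,\rho_k)=\beta_k,\qquad P(\pi,\rho_k)=(-1)^k\beta_k,\qquad\partial_\rho\varphi(\pi,\rho_k)=a_k/|\beta_k|^2. \tag{5}$$
For $v$ in a bounded subset of $L^2$,
$$\rho_{k+1}-\rho_k\asymp1,\qquad a_k\asymp1,\qquad|\beta_k|\asymp1. \tag{6}$$

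Define linear operators, depending on $v$, by
$$Ug=(\mathcal Fg(\rho_k))_k=\Phi(v,s,g),\qquad\dot Ug=((\mathcal Fg)'(\rho_k))_k .$$
The second is the derivative of $\Phi$ in $z$ along the constant sequence $1$. From (2), (5) and $\arg Q(\pi,\rho)=\pi\rho-\varphi(\pi,\rho)$ we obtain
$$\beta=1-Uv,\qquad a=\pi|\beta|^2+\operatorname{Im}(\bar\beta\,\dot Uv). \tag{7}$$

**Proposition 3.** *For every $\theta\ge0$, the maps $v\mapsto s,\ \kappa,\ a-\pi$ are regular from real $H^\theta$ to $A^\theta$.*

*Proof.* We first show that $v\mapsto s$ is regular from $L^2$ to $\ell^\infty$. Work on a bounded set of $v$. By (4), the gradient of $s_k$ is $-\operatorname{Im}w_k^2/a_k$. It is bounded uniformly in $k$, so the $\rho_k$ are uniformly Lipschitz in $v$. Gronwall's inequality, applied to $e^{-i\rho x}w$, shows that $w$ is Lipschitz in $(v,\rho)$, uniformly for real $\rho$. So the gradients are also Lipschitz in $v$, uniformly in $k$, and the claim follows.

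Now let $\theta=0$, or let $n<\theta\le n+1$ and assume the proposition for $n$. By Lemma 2(a) or 2(c), respectively, $v\mapsto Uv$ and $v\mapsto\dot Uv$ are regular from $H^\theta$ to $A^\theta$. By (7), so are $\beta-1$ and $a-\pi$.

Finally, $d(\kappa+i\pi s)=\beta^{-1}d\beta$ in each coordinate. By (6) and Lemma 1(c), the right side is an operator $H^\theta\to A^\theta$ that is continuous in $v$ and bounded on bounded sets. Integrating along segments, with $\kappa=s=0$ at $v=0$, completes the proof. ∎

Differentiation using (1) verifies the Christoffel–Darboux formula
$$2i(\rho-\bar\tau)\int_0^\pi P(x,\rho)\overline{P(x,\tau)}\,dx=P(\pi,\rho)\overline{P(\pi,\tau)}-Q(\pi,\rho)\overline{Q(\pi,\tau)}. \tag{8}$$
By (5), the functions $P_k$ with $k\equiv p$ are therefore **orthogonal**, and $\|P_k\|_0^2=a_k$. Let $U_pg$ be the restriction of $Ug$ to $k\equiv p$.

**Lemma 4.** *Let $v\in H^n$ and $0\le\theta\le n+1$. Then $U_p:H^\theta\to A_p^\theta$ is invertible, and*
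$$U_p^{-1}b=\sum_{k\equiv p}\frac{b_k}{a_k}\,\overline{P_k}. \tag{9}$$
*In the operator norms at level $\theta$, the operators $U$, $\dot U$ and $U_p^{-1}$ are BL functions of $v$ on bounded subsets of real $H^n$.*

*Proof.* The assertion about $U$ and $\dot U$ follows from Lemma 2(c) and Proposition 3.

By orthogonality and (6), the adjoint $U_p^*:\ell^2\to L^2$ is uniformly bounded below. Apply the method of continuity along $tv$, $0\le t\le1$. At $t=0$ the operator $U_p$ is $g\mapsto(\hat g_k)_{k\equiv p}$, which is invertible. Hence $U_p$ is invertible on $L^2$, (9) holds, and $\|g\|_0\le C\|U_pg\|_0$.

Suppose that $\|g\|_j\le C\|U_pg\|_j$ on $H^j$ for some integer $j\le n$. For $g\in H^{j+1}$, formulas (3), (5) and (7) give
$$i(k+2s)\,U_pg=\text{const}-U_p\bigl(g'+vJ+(-1)^pg(\pi)v\bigr).$$
The left side has $B^j$ norm at most $C\|U_pg\|_{j+1}$. Taking its component in $A_p^j$, we get
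$$\|g'\|_j\le C\bigl(\|U_pg\|_{j+1}+\|g\|_j+|g(\pi)|\bigr).$$
Since $|g(\pi)|\le\varepsilon\|g'\|_0+C_\varepsilon\|g\|_0$, it follows that $\|g\|_{j+1}\le C\|U_pg\|_{j+1}$.

Thus the lower bound holds at level $n+1$, and the method of continuity gives invertibility there. Interpolation bounds $U_p^{-1}$ at level $\theta$. Finally, $U_p^{-1}-\tilde U_p^{-1}=U_p^{-1}(\tilde U_p-U_p)\tilde U_p^{-1}$. ∎

Since $Uv=1-\beta$, we arrive at the central formulas:
$$\boxed{\,v=\sum_{k\text{ even}}\frac{1-\beta_k}{a_k}\,\overline{P_k},\qquad\|v\|_0^2=\sum_{k\text{ even}}\frac{|1-\beta_k|^2}{a_k}.\,} \tag{10}$$

## 5. The inverse problem in $L^2$

Define the data of $v$ by
$$G_B(v)=s,\qquad G_D(v)=\bigl(s_k,\tfrac12(a_k-\pi)\bigr)_{k\text{ even}} .$$
They lie in spaces $Z^\theta$. Here $Z_B^\theta=Y_B^\theta$, and $Z_D^\theta$ is $Y_D^\theta$ with the one extra coordinate $\frac12(a_0-\pi)$.

Let $O^\theta(r,h)$ be the part of the closed $r$-ball of $Z^\theta$ where consecutive given numbers $\rho_k=k/2+s_k$ increase by at least $h$ and, in Problem D, $a_k\ge2h$. Thus $\Omega_B^\theta(r,h)=O_B^\theta(r,h)$, and $\Omega_D^\theta(r,h)$ is the slice $a_0=\pi$ of $O_D^\theta(r,h)$. The union $O=\bigcup_{r,h}O^0(r,h)$ is open and convex in $Z^0$.

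By Proposition 3 and (6), $G$ is regular and maps each bounded subset of real $H^\theta$ into some $O^\theta(r,h)$.

**Lemma 5.** *For those $v$ with $G(v)\in O^0(r,h)$, the sequences $(\kappa_k)_{k\text{ even}}$ and $(\log(a_k/\pi))_{k\text{ even}}$ are BL functions of $G(v)$ with values in $\ell^2$.*

*Proof.* For even $k$ put
$$u_{jk}=\frac{2(s_j-s_k)}{j-k},\qquad\Lambda_k^p=\lim_{N\to\infty}\sum_{\substack{|j|\le N,\ j\equiv p\\ j\ne k}}\log(1+u_{jk}).$$
Note that $\Lambda^0$ involves only even indices. The gap condition gives $1+u_{jk}\ge h$ for the given indices.

Write $\log(1+u)=u+\psi(u)$. The linear terms sum to $2\sum_js_j/(j-k)$, because the symmetric sums of $1/(j-k)$ tend to $0$. This is a bounded operator on $\ell^2$ by Hilbert's inequality. For the remaining terms we have
$$|\psi(u)-\psi(\tilde u)|\le h^{-1}(|u|+|\tilde u|)\,|u-\tilde u|,\qquad\sum_{j,k}|u_{jk}|^2\le C\|s\|_0^2 .$$
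By Cauchy–Schwarz, their contribution is BL into $\ell^1$. So $\Lambda^0$ is a BL function of the data into $\ell^2$ in both problems, and so is $\Lambda^1$ in Problem B. It remains to prove that, for even $k$,
$$\kappa_k=\Lambda_k^1,\qquad\log(a_k/\pi)-\kappa_k=\Lambda_k^0. \tag{11}$$

Consider the functions of exponential type
$$\Delta_0(\rho)=\frac{e^{-i\pi\rho}}{2i}(P-Q)(\pi,\rho),\qquad\Delta_1(\rho)=\frac{e^{-i\pi\rho}}2(P+Q)(\pi,\rho).$$
On the real line they equal $|w|\sin\varphi$ and $|w|\cos\varphi$ at $x=\pi$, so $\Delta_0$ is odd and $\Delta_1$ is even. Formula (8) with $\tau=\rho$ excludes nonreal zeros. Hence the zeros of $\Delta_p$ are the $\rho_j$ with $j\equiv p$, and they are simple.

Compare the Hadamard product of $\Delta_p$ with that of $\Delta_0^\circ=\sin\pi\rho$ or $\Delta_1^\circ=\cos\pi\rho$. Since $\sum_{j>0}|s_j|/j<\infty$, there are constants $\gamma_p$ such that
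$$\frac{\Delta_p(\rho_k+t)}{\Delta_p^\circ(k/2+t)}=\gamma_p\lim_{N\to\infty}\prod_{|j|\le N,\ j\equiv p}\frac{\rho_j-\rho_k-t}{(j-k)/2-t}.$$
Let $t\to0$ and use (5). This gives $e^{\kappa_k}=\gamma_1e^{\Lambda_k^1}$ and $a_ke^{-\kappa_k}/\pi=\gamma_0e^{\Lambda_k^0}$. As $k\to\infty$, the numbers $\kappa_k$, $a_k-\pi$ and $\Lambda^p_k$ tend to $0$. So $\gamma_0=\gamma_1=1$, which proves (11). ∎

**Proposition 6.** *The map $G$ is a bijection from real $L^2$ onto $O$. Its inverse is BL on each $O^0(r,h)$.*

*Proof. Boundedness.* Let $G(v)$ and $G(\tilde v)$ lie in $O^0(r,h)$, and let $\delta$ be the distance between them. Put $c_k=(1-\beta_k)/a_k$ for even $k$. Lemma 5 gives
$$a_k\asymp1,\qquad\|c\|_{\ell^2}\le C,\qquad\|c-\tilde c\|_{\ell^2}\le C\delta,$$
with constants depending only on $r$ and $h$. By (10), $\|v\|_0\le C$, and likewise $\|\tilde v\|_0\le C$.

*Stability.* Again by (10),
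$$v-\tilde v=\sum_{k\text{ even}}(c_k-\tilde c_k)\overline{P_k}+\sum_{k\text{ even}}\tilde c_k\,\overline{(P_k-\tilde P_k)}.$$
By orthogonality, the first sum has $L^2$ norm at most $C\delta$. For the second, apply Cauchy–Schwarz and Lemma 2(b), taking $z=s$ and $\tilde z=\tilde s$ on even indices and zero on odd ones. Its modulus at $x$ is at most $C(\delta+\|v-\tilde v\|_{L^2(0,x)})$. Thus $E(x)=\int_0^x|v-\tilde v|^2$ satisfies
$$E(x)\le C\delta^2+C\int_0^xE(t)\,dt .$$
Gronwall's inequality gives
$$\|v-\tilde v\|_0\le C\|G(v)-G(\tilde v)\|_0. \tag{12}$$

*Surjectivity.* By (12), the range of $G$ is closed in $O$, and $G'(v)$ is bounded below, uniformly on bounded sets. By (4) and (7), the derivatives at $v=0$ in the direction $g$ are
$$ds_k=-\frac1\pi\int_0^\pi g\sin kx\,dx,\qquad da_k=-2\int_0^\pi(\pi-x)g\cos kx\,dx. \tag{13}$$
So $G_B'(0)$ is invertible. For even $k$, the numbers (13) are, up to constant factors, the Fourier coefficients of
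$$g_-(x)=g(x)-g(\pi-x),\qquad g_+(x)=(\pi-x)g(x)+xg(\pi-x).$$
Every pair with $g_\pm(\pi-x)=\pm g_\pm(x)$ arises from exactly one $g$, namely $g=(g_++xg_-)/\pi$. So $G_D'(0)$ is invertible too.

By the method of continuity, every $G'(v)$ is invertible. The inverse function theorem shows that the range of $G$ is open. Since $O$ is connected, the range is $O$. ∎

## 6. The inverse problem in $H^\theta$

**Proposition 7.** *For every $\theta\ge0$, the map $G^{-1}$ is BL from $O^\theta(r,h)$ into $H^\theta$.*

*Proof.* We first derive one more identity. For even $k$ let $e_k=\overline{P_k/\beta_k}$. By (8),
$$e^{-i\pi\rho}\mathcal Fe_k(\rho)=\Delta_0(\rho)/(\rho-\rho_k),$$
which is real for real $\rho$. Expand $v=\sum d_ke_k$ in this orthogonal basis and set $v^\#=\sum\bar d_ke_k$. Then, for real $\rho$,
$$\mathcal Fv^\#(\rho)=e^{2\pi i\rho}\,\overline{\mathcal Fv(\rho)}=e^{2\pi i\rho}-P(\pi,\rho).$$
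Hence $g_p=v-(-1)^pv^\#$ satisfies
$$\mathcal Fg_p(\rho)=1-(-1)^pe^{2\pi i\rho}+(-1)^pP(\pi,\rho)-Q(\pi,\rho). \tag{14}$$
At $\rho=\rho_k$ with $k\equiv p$, the last two terms cancel. Therefore
$$g_p=U_p^{-1}(1-e^{2\pi is}),\qquad v=\tfrac12(g_0+g_1). \tag{15}$$

The case $\theta=0$ is Proposition 6. Let $n<\theta\le n+1$ and assume the result for $n$. Then $v$ is a BL function of the data in $O^\theta(r,h)$ with values in $H^n$. By Lemma 4, the operators $U_p^{-1}$ and $\dot U$ at level $\theta$ are BL functions of the data.

*Problem B.* By Lemma 1(b), $1-e^{2\pi is}$ is BL in $A^\theta$. So (15) shows that $v$ is BL in $H^\theta$.

*Problem D.* Restrict all sequences to even indices. In the same way, $g_0$ is BL in $H^\theta$. Differentiate (14) with $p=0$ at $\rho_k$, using $P=Qe^{2i\varphi}$ and (5). This gives
$$\frac a{\bar\beta}=\pi e^{2\pi is}+\frac1{2i}\dot Ug_0 .$$
So $a/\bar\beta$ is BL in $B^\theta$, and by (6) it is bounded away from zero. Since $a$ is part of the data, Lemma 1(c) shows that $\beta$ is BL in $B^\theta$. As $\beta_k\to1$, the sequence $1-\beta$ is BL in $A_0^\theta$. Hence $v=U_0^{-1}(1-\beta)$ is BL in $H^\theta$. ∎

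## 7. Return to the Sturm–Liouville operator

Put $Mv=v-\int_x^\pi v^2$. The quadratic form of $L$ on real functions is
$$\mathfrak t[y]=\int_0^\pi(y'^2-2\sigma yy').$$
The numbers $\mu_1$ and $\lambda_1$ are the minima of $\mathfrak t[y]/\|y\|_0^2$ on $\{y\in H^1:y(0)=0\}$ and on $H_0^1$, respectively. Since $\|y\|_\infty\le\varepsilon\|y'\|_0+C_\varepsilon\|y\|_0$, for $\|\sigma\|_0\le R$ we have
$$\tfrac12\|y\|_1^2-C\|y\|_0^2\le\mathfrak t[y]\le C\|y\|_1^2. \tag{16}$$

**Lemma 8.**

*(a) If $\sigma=Mv$, then $\sqrt{\mu_k}=\rho_{2k-1}$, $\sqrt{\lambda_k}=\rho_{2k}$ and $\alpha_k=a_{2k}/2$.*

*(b) The map $M$ is bounded and bi-Lipschitz on bounded subsets of real $H^\theta$.*

*(c) There is $c=c(R,\eta)$ such that $\|\sigma\|_0\le R$ and $\lambda_1(\sigma)\ge\eta$ imply $\mu_1(\sigma-c)\ge\eta/2$.*

*(d) Every $\sigma\in\Sigma_B^\theta(R,\eta)$ equals $Mv$ for a real $v$ with $\|v\|_\theta\le C(R,\eta,\theta)$.*

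*Proof.* (a) Integration by parts gives
$$\mathfrak t[y]=\|y'-vy\|_0^2-\|v\|_0^2\,y(0)^2, \tag{17}$$
so both spectra are positive. Write $w=\xi+iy$, so that $y'=vy+\rho\xi$ and $\xi'=-v\xi-\rho y$. Then $y^{[1]}=\rho\xi+y\int_x^\pi v^2$, and differentiation gives $Ly=\rho^2y$. Also $y(0)=0$, $y^{[1]}(0)=\rho$ and $y^{[1]}(\pi)=\rho\xi(\pi)$. This identifies the eigenvalues. Finally, $(\xi y)'=\rho(\xi^2-y^2)$ gives $\int y^2=\frac12\int|w|^2$ at an eigenvalue.

(b) We have $Mv-M\tilde v=V_{v+\tilde v}(v-\tilde v)$, where
$$V_fg=g-\int_x^\pi fg,\qquad V_f^{-1}g=g+\int_x^\pi e^{\int_x^tf}f(t)g(t)\,dt .$$
Both operators are bounded on $H^0$ and on $H^{n+1}$ in terms of $\|f\|_n$. By interpolation, the same holds on $H^\theta$ for $0\le\theta\le n+1$. Take $n=\lfloor\theta\rfloor$.

For (c) and (d) we use the following observation. Let $X\subset H^1$ be a subspace, let $x_0\in\{0,\pi\}$, and fix $\chi\in X$ with $\chi(x_0)=1$. Suppose that $\mathfrak t[y]\ge\eta\|y\|_0^2$ for all $y\in X$ with $y(x_0)=0$. Then
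$$\mathfrak t[y]\ge\tfrac\eta2\|y\|_0^2-c\,y(x_0)^2\quad\text{on }X,\qquad c=c(R,\eta,\chi). \tag{18}$$
Indeed, write $y=y_0+y(x_0)\chi$. The hypothesis and (16) give $\mathfrak t[y_0]-\frac\eta2\|y_0\|_0^2\ge\delta\|y_0\|_1^2$ with $\delta=\delta(R,\eta)>0$. The other terms of $\mathfrak t[y]-\frac\eta2\|y\|_0^2$ are bounded by $C|y(x_0)|\,\|y_0\|_1+Cy(x_0)^2$. Completing the square gives (18).

(c) Take $X=\{y:y(0)=0\}$, $x_0=\pi$ and $\chi=x/\pi$. Replacing $\sigma$ by $\sigma-c$ adds $c\,y(\pi)^2$ to the form on $X$.

(d) Solve $Lu=0$ with $u(\pi)=1$ and $u^{[1]}(\pi)=0$. If $u(x_1)=0$ for some $x_1\in[0,\pi)$, then $\mathfrak t[u1_{[x_1,\pi]}]=0$, which contradicts $\mu_1>0$. So $u>0$.

Put $v=u'/u$. The function $v-\sigma=u^{[1]}/u$ has derivative $-v^2$ and vanishes at $\pi$. Hence $\sigma=Mv$. By (17), $\mathfrak t[u]=-\|v\|_0^2u(0)^2$. So (18), with $X=H^1$, $x_0=0$ and $\chi=1$, gives $\|v\|_0^2\le c$. Finally, the identity $v=V_v^{-1}\sigma$ turns a bound for $v$ in $H^n$ into a bound in $H^{\min(\theta,n+1)}$. ∎

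**Proof of the Theorem.** By Lemma 8(a), $F(Mv)$ is $G(v)$, with the coordinate $a_0$ discarded in Problem D.

(a) For Problem B, Lemma 8(b,d) shows that $v$ is a BL function of $\sigma\in\Sigma_B^\theta(R,\eta)$ with values in $H^\theta$. Proposition 3 and (6) give the result. For Problem D, choose the representatives $\sigma$ orthogonal to constants in $H^\theta$. Subtract the single constant $c$ of Lemma 8(c), which does not change $F_D$, and argue in the same way.

(b) Take $\sigma=MG^{-1}(\mathbf y)$, with $a_0=\pi$ in Problem D. Proposition 7 and Lemma 8(a,b) give existence and both bounds. Uniqueness in Problem B follows from Lemma 8(d) and the injectivity of $G_B$.

In Problem D, Lemma 8(c,d) shows that any solution equals some $Mv$ modulo constants. Since $G_D$ is injective, it suffices to show that $v$ can be chosen with $a_0=\pi$. We have $w_0=e^{-\int_0^xv}$ and $a_0=\int_0^\pi w_0^2$. Put
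$$t=\frac1\pi-\frac1{a_0},\qquad N(x)=1+t\int_0^xw_0^2>0,\qquad f=N'/N .$$
Then $f'+2vf+f^2=0$, so $M(v+f)-Mv$ is constant. The value of $a_0$ for $v+f$ is $\int_0^\pi w_0^2/N^2=a_0/(1+ta_0)=\pi$. ∎

## 8. The explicit form of the data spaces

This section only translates the Theorem into the notation of [SS]. Let $\ell^2_\theta$ be the space of sequences with $\sum(1+|k|)^{2\theta}|b_k|^2<\infty$, and put
$$E^\theta=\ell_\theta^2\oplus\operatorname{span}\{k^{-j},\ (-1)^kk^{-j}:\ 1\le j\le\theta+\tfrac12\},$$
where the added sequences vanish at $k=0$. The real parts $l_B^\theta$ and $l_D^\theta$ of the spaces in [SS] are obtained by replacing $A^\theta$ with $E^\theta$ in the definitions of $Y_B^\theta$ and $Y_D^\theta$. Call $\theta$ *exceptional* if $\theta-\frac12$ is an even integer (Problem B) or an integer (Problem D).

**Proposition 9.** *If $\theta$ is not exceptional, then $l^\theta=Y^\theta$ with equivalent norms. If $\theta$ is exceptional, then $l^\theta$ is a continuously embedded proper subspace of $Y^\theta$. In that case part (b) of the Theorem holds with $l^\theta$, and part (a) does not.*

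*Proof.* The spaces $E^\theta$ obey the same recursion as in Lemma 1(a), and multiplication by $k$ exchanges symmetric and antisymmetric sequences. So it suffices to compare the symmetric and antisymmetric parts of $A^\theta$ and $E^\theta$ for $0\le\theta<1$.

Split functions into their even and odd parts about $\pi/2$. This shows that the symmetric and antisymmetric parts of $A^\theta$ are the cosine and sine coefficient sequences of $H^\theta$. Cosine coefficients identify $H^\theta=[L^2,H^1]_\theta$ with the symmetric part of $\ell^2_\theta$. So the symmetric parts of $A^\theta$ and $E^\theta$ agree.

Sine coefficients identify $[L^2,H_0^1]_\theta$ with the antisymmetric part of $\ell^2_\theta$. By [LM, Ch. 1, §11], this interpolation space is

- $H^\theta$, if $\theta<\frac12$;
- $\{g\in H^\theta:g(0)=g(\pi)=0\}$, if $\theta>\frac12$;
- a dense subspace of $H^{1/2}$ with a strictly stronger norm, if $\theta=\frac12$.

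The sine coefficients of $1$ and $x$ span the same space as $1/k$ and $(-1)^k/k$. So the antisymmetric parts agree for $\theta\ne\frac12$. For $\theta=\frac12$ the inclusion is continuous, but the norms are inequivalent, even on the even indices alone. Indeed, $\pi/2-x$ is an $H^{1/2}$ limit of test functions that are odd about $\pi/2$, while its sine coefficients are not in $\ell^2_{1/2}$. By the open mapping theorem, the inclusion is proper.

The continuous inclusion $l^\theta\subset Y^\theta$ gives part (b) with $l^\theta$. Now let $T=F'(0)$. Since $M'(0)$ is the identity, (13) and the inversion formula after it show that $T$ maps real $H^\theta$ onto $Y^\theta$.

Suppose (a) held with $l^\theta$, even just for those $\sigma$ whose lowest eigenvalue is at least that of $\sigma=0$. Let $g\in H^\theta$ be a direction in which this eigenvalue has positive derivative. Then $F(\varepsilon g)/\varepsilon$ is bounded in the Hilbert space $l^\theta$ as $\varepsilon\downarrow0$, and converges to $Tg$ in each coordinate. Hence $Tg\in l^\theta$. Such $g$ span real $H^\theta$, so $Y^\theta=l^\theta$. This is false for exceptional $\theta$. ∎
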